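\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}^{n-1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Fourier integral operators with rough phases]{The sharp loss of derivatives for Fourier integral operators with rough phase functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical order for the local $L^2$ boundedness of Fourier integral operators on $\R^n$ whose amplitudes and phases are merely measurable in the spatial variable. Under the rough corank condition of Dos Santos Ferreira and Staubach, with corank $1\le k\le n-3$ and amplitudes in $L^\infty S^m_1$, the loss of derivatives is exactly $(n+2k-2)/6$. The loss for smooth phases is $k/2$, and the known upper bound for rough phases was $(n+k-1)/4$. For rough non-degenerate phases in dimensions $n\ge3$ we show that the loss lies between $(n-3)/6$ and $(n-2)/6$. The upper bounds follow from a sharp trace theorem for Frostman measures, proved by a broad-narrow induction, and the extremal operators are built from fold caustics. We give applications to global $L^p$ estimates and to maximal operators.
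\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction and main results}
The operators studied in this paper have the form
\begin{equation}\tag{$*$}\label{FIO}
 Tu(x)=(2\pi)^{-n}\int_{\R^n}e^{i\phi(x,\xi)}a(x,\xi)\widehat u(\xi)\dd\xi ,
\end{equation}
with a real phase $\phi$, homogeneous of degree $1$ in $\xi$. When $a$ and $\phi$ are smooth, their $L^2$ theory is governed by the mixed Hessian $\d^2_{x\xi}\phi$. If this matrix is invertible, operators of order zero are locally bounded by the theorems of G.~Eskin \cite{Esk} and L.~H\"ormander \cite{H3}, and the corresponding $L^p$ theory is due to A.~Seeger, C.~D.~Sogge and E.~M.~Stein \cite{SSS}. If it has corank at most $k$, a loss of $k/2$ derivatives suffices, see \cite[Theorem 25.3.8]{H2}.

Maximal operators lead outside this theory. Linearising $\sup_{0\le t\le1}|e^{it\sqrt{-\Delta}}u|$, for example, produces the phase $\langle x,\xi\rangle+t(x)|\xi|$ with a measurable function $t$. Following the work of C.~E.~Kenig and W.~Staubach \cite{KS} on rough symbols, D.~Dos Santos Ferreira and Staubach \cite{DS} studied amplitudes in $L^\infty S^m_\varrho$ and phases in $L^\infty\Phi^2$, for which only $\xi$-derivatives are controlled. They replaced the invertibility of the mixed Hessian by the \emph{rough non-degeneracy condition}
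\[
 |\nabla_\xi\phi(x,\xi)-\nabla_\xi\phi(y,\xi)|\ge c|x-y|.
\]
They also introduced a \emph{rough corank condition}, in which $k$ components of $x-y$ are left uncontrolled; the phase above satisfies it with $k=1$. For $\varrho=1$ they proved $L^2$ boundedness when $m<-\frac{n-1}4$ in the first case, and local $L^2$ boundedness when $m<-\frac{n+k-1}4$ in the second. They noted that the latter result is not sharp, and singled out the $L^2$ problem for rough phases as a difficult one. Rough operators have since been studied in \cite{RS,MZ,Si,WCY}, among other places, but we know of no published improvement of these two exponents for $\varrho=1$.

We show that the true loss is neither $k/2$ nor $(n+k-1)/4$. The following statement combines Theorems \ref{thm:corank} and \ref{thm:sharp}.

\subsection*{A. Sharp local $L^2$ boundedness under the rough corank condition}
Let $1\le k\le n-3$, let $a\in L^\infty S^m_1$, and let $\phi\in L^\infty\Phi^2$ satisfy the rough corank condition with corank $k$. Then $T$ is bounded from $L^2_{\rm comp}$ to $L^2_{\rm loc}$ provided
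\[
 m<-\frac{n+2k-2}6=-\frac k2-\frac{n-k-2}6 .
\]
For every $m>-\frac{n+2k-2}6$ there is such an operator which is not bounded.

\medskip
Thus the lack of smoothness costs exactly $(n-k-2)/6$ derivatives. In corank one and dimension $n\ge4$, the loss $n/4$ of \cite{DS} is replaced by the optimal value $n/6$. For non-degenerate phases, Theorems \ref{thm:global} and \ref{thm:sharp} locate the loss to within $1/6$, whatever the dimension.

\subsection*{B. Global $L^2$ boundedness under the rough non-degeneracy condition}
Let $n\ge3$, let $a\in L^\infty S^m_1$, and let $\phi\in L^\infty\Phi^2$ satisfy the rough non-degeneracy condition. Then $T$ is bounded on $L^2(\R^n)$ provided $m<-\frac{n-2}6$. For every $m>-\frac{n-3}6$ there is such an operator which is not bounded, even locally.

\medskip
Both upper bounds are deduced from one estimate, Theorem \ref{thm:trace}, in which $x$ is distributed according to an arbitrary Frostman measure.

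\subsection*{C. A sharp trace theorem}
Let $3\le\alpha\le n$ and $2\le q\le2\alpha/3$. Let $\mu$ be a measure on a bounded set $X\subset\R^n$ with $\mu(B(x,r))\le r^\alpha$ for all balls. Let $a\in L^\infty S^m_1$, and let $\phi\in L^\infty\Phi^2$ satisfy the rough non-degeneracy condition for $x,y\in X$. Then $T$ is bounded from $L^2(\R^n)$ to $L^q(\mu)$ provided
\[
 m<-\frac n2+\frac13+\frac{2\alpha}{3q}.
\]
If $\alpha\le n-1$, this threshold cannot be raised.

\medskip
The exponents can be explained as follows. At frequency $\lambda$, the points $x$ and $y$ interact only where $\phi(x,\cdot)-\phi(y,\cdot)$ is small and far from linear. Non-degeneracy forbids tangencies, so a cubic term has to be responsible, and this forces $|x-y|\lesssim\lambda^{-2/3+\eps}$. A single pair may still interact along a whole hypersurface of directions. The heart of the proof is to show that, on average, the interaction is no larger than one taking place in codimension two. We do this by an induction on the size of the gradient, using the broad-narrow dichotomy introduced by J.~Bourgain and L.~Guth \cite{BG} for restriction problems. In place of a multilinear restriction estimate we use an algebraic fact: three functions of one variable each, in pairwise independent directions of a plane, can add up to zero only if they are affine. The extremal phases are
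\[
 \lambda^{-2/3}\langle\omega,\xi\rangle+\langle\omega,\xi\rangle^3|\xi|^{-2},\qquad\omega\in\Sph ,
\]
whose kernels all exhibit an Airy amplification at one and the same point.

We do not settle the critical order itself, the exact loss for $k=0$ and $k=n-2$, or the case $\varrho<1$. For $k=n-1$ the exponent in \cite{DS} already equals $k/2$.

Chapter 1 contains the definitions and two standard tools. Chapter 2 proves the main estimate for families of polynomials, and Chapter 3 transfers it to Fourier integral operators. The counterexamples are in Chapter 4 and the applications in Chapter 5.

\section{Prolegomena}
\subsection{Definitions, notations and preliminaries}
Amplitudes and phases are Borel functions, and their defining bounds are taken to hold for every $x$.

\begin{defn}
An amplitude $a$ belongs to $L^\infty S^m_1$ if it is smooth in $\xi$ and $|\d_\xi^\beta a(x,\xi)|\le C_\beta\langle\xi\rangle^{m-|\beta|}$ for all $\beta$. A real phase $\phi$ belongs to $L^\infty\Phi^2$ if it is smooth and positively homogeneous of degree $1$ in $\xi\ne0$, and $|\d_\xi^\beta\phi(x,\xi)|\le C_\beta|\xi|^{1-|\beta|}$ for $|\beta|\ge2$.
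\end{defn}

\begin{defn}
The phase satisfies the rough non-degeneracy condition if, for some $c>0$,
\begin{equation}\label{nondeg}
 |\nabla_\xi\phi(x,\theta)-\nabla_\xi\phi(y,\theta)|\ge c|x-y|
\end{equation}
for all $x,y\in\R^n$ and $\theta\in\Sph$. It satisfies the rough corank condition with corank $k$ if there are a closed set $\Omega$, with $a(x,\cdot)=0$ for $x\notin\Omega$, a continuous family of $(n-k)$-dimensional subspaces $V_{x,\theta}$, and constants $c_1,c_2>0$, such that
\begin{equation}\label{corank}
 |\nabla_\xi\phi(x,\theta)-\nabla_\xi\phi(y,\theta)|+c_1|x-y|^2\ge c_2|\pi_{V_{x,\theta}}(x-y)|
\end{equation}
for all $x,y\in\Omega$ and $\theta\in\Sph$. Here $\pi_V$ is the orthogonal projection onto $V$.
\end{defn}

We write $|v\wedge w|$ for the area of the parallelogram spanned by $v$ and $w$. We decompose $T=T\chi_0(D)+\sum_\lambda T_\lambda$, where $\chi_0\in C_0^\infty$, $\lambda\ge2$ is dyadic, and $T_\lambda=T\chi_1(D/\lambda)$ with $\chi_1$ smooth and supported in $\frac12\le|\xi|\le2$. By the Cauchy--Schwarz inequality, $T\chi_0(D)$ and each $T_\lambda$ map $L^2$ to $L^\infty$.

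The following results are Theorems 1.2.11, 2.1.1 and 2.3.1 of \cite{DS}, in the numbering of the arXiv version. They are needed only for our global statements.

\begin{thm}\label{thm:quoted}
Let $a\in L^\infty S^m_1$ and let $\phi\in L^\infty\Phi^2$ satisfy the rough non-degeneracy condition. Then $T\chi_0(D)$ is bounded on $L^p$ for $1\le p\le\infty$. If $m<-\frac{n-1}2$, then $T$ is bounded on $L^1$ and on $L^\infty$.
\end{thm}

\subsection{Tools in proving $L^2$ boundedness}
\begin{lem}\label{lem:ibp}
Let $A$ be the $N$-th derivative of a function $A_N\in C_0^\infty(\R)$. Let $s,\tau>0$, let $\psi$ be smooth and real, and let $\zeta\in C_0^\infty(\R^d)$. Suppose that $Y$ is a smooth vector field with $Y\psi=1$ near $\supp\zeta$, and that on $\supp\zeta$
\[
 |\d^\beta\zeta|\lesssim\tau^{|\beta|},\qquad|\d^\beta Y|\lesssim s^{-1}\tau^{|\beta|},\qquad|\beta|\le N.
\]
Then $|\int A(\psi)\zeta\dd t|\lesssim(\tau/s)^N|\supp\zeta|$. Such a field exists if $|\nabla\psi|\ge s$ and $|\d^\beta\psi|\lesssim s\tau^{|\beta|-1}$ for $|\beta|\ge2$ on $\supp\zeta$.
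\end{lem}
\begin{proof}
Write $A(\psi)=Y^N(A_N(\psi))$ and integrate by parts $N$ times. For the last assertion take $Y=\nabla\psi/|\nabla\psi|^2$.
\end{proof}

\begin{lem}\label{lem:bezout}
If $R_1,R_2$ are real polynomials on $\R^d$ of degree at most $D$, and $a_1,a_2,a_3>0$, then
\[
 \big|\{|t|\le2:\ |R_1|\le a_1,\ |R_2|\le a_2,\ |\nabla R_1\wedge\nabla R_2|\ge a_3\}\big|\le C_{d,D}\,\frac{a_1a_2}{a_3}.
\]
\end{lem}
\begin{proof}
At each point of the set, some minor $\d(R_1,R_2)/\d(t_k,t_l)$ has modulus at least $a_3/d$. Fix $k,l$ and the remaining variables. By B\'ezout's theorem, the map $(t_k,t_l)\mapsto(R_1,R_2)$ takes each value at no more than $D^2$ points where this minor is non-zero. The area formula and Fubini's theorem give the claim.
\end{proof}

\section{An $L^2$ estimate for polynomial phases without tangencies}
\subsection{Statement and first reductions}
\begin{thm}\label{thm:poly}
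Let $d\ge1$, $D\ge3$, $\gamma\ge3$, $\eps>0$ and $\lambda\ge2$. Let $X\subset\R^n$ be a Borel set of diameter at most $\lambda$. Let $(P_x)_{x\in X}$ be a Borel family of real polynomials on $\R^d$ of degree at most $D$, and put $\psi_{xy}=P_x-P_y$. Assume that for $x,y\in X$ and $|t|\le2$,
\begin{gather}
 |\d^\beta P_x(t)|\le\lambda,\qquad|\beta|\ge2,\label{P1}\\
 |x-y|\le1+|\psi_{xy}(t)|+|\nabla\psi_{xy}(t)|.\label{P2}
\end{gather}
Let $\nu$ be a complex Borel measure on $X$ such that
\begin{equation}\label{P3}
 (|\nu|\otimes|\nu|)\{(x,y):|x-y|\le w\}\le w^\gamma\qquad\text{for all }w\ge1.
\end{equation}
Then
\begin{equation}\label{polyest}
 \int_{|t|\le1}\int_{1/4}^4\Big|\int e^{irP_x(t)}\dd\nu(x)\Big|^2\dd r\dd t\le C_{d,D,\gamma,\eps}\,\lambda^{\frac{\gamma-2}3+\eps}.
\end{equation}
\end{thm}

The proof occupies this chapter. Fix a positive integer $L$ and an integer $N\ge3L\gamma$, and put
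\[
 M=\lambda^{1/3},\qquad K=M^{1/L},\qquad\sigma_i=K^i,\qquad I=L+2,\qquad J=3L.
\]
Thus $\sigma_I=MK^2$ and $\sigma_J=\lambda$. Implicit constants may depend on $d,D,\gamma,L,N$. We shall bound the left side of \eqref{polyest} by a constant times $K^{2d+11}\sigma_I^{\gamma-2}$. The theorem then follows on taking $L$ large.

By \eqref{P3} we have $|\nu|(X)^2\le\lambda^\gamma\le K^N$. We may therefore assume that $K$ is larger than any given constant. Moreover, a kernel which is $O(K^{-N})$ contributes $O(1)$ when integrated against $\nu\otimes\bar\nu$.

Choose an even function $g_0\ge0$ in $C_0^\infty(-\frac18,\frac18)$ with integral $1$, and let $g=g_0^{(N)}$. Then $|\widehat g(r)|\gtrsim1$ for $\frac14\le|r|\le4$. The function
\[
 A(s)=\int g(z-s)g(z)\dd z
\]
is supported in $[-1,1]$ and is of the kind required in Lemma \ref{lem:ibp}. Let $b\in C_0^\infty(B(0,\frac32))$ be non-negative and equal to $1$ on the unit ball. By Plancherel's theorem in $z$, it suffices to estimate
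\begin{align*}
 Q&=\iint b(t)\Big|\int g(z-P_x(t))\dd\nu(x)\Big|^2\dd z\dd t=\iint G(x,y)\dd\nu(x)\dd\bar\nu(y),
\end{align*}
where $G(x,y)=\int b(t)A(\psi_{xy}(t))\dd t$. When $x$ and $y$ are understood we write $\psi$ for $\psi_{xy}$.

\subsection{Localisation of the derivatives}
For a polynomial $P$ let $HP=(\d^\beta P)_{2\le|\beta|\le D}$. We use a variable $p\in\R^d$ for gradients and a variable $h=(h_\beta)$ for the higher derivatives. Define the boxes
\[
 B_i=\{p:|p_k|\le\sigma_i\text{ for all }k\},\qquad B'_j=\{h:|h_\beta|\le\sigma_j^{|\beta|}\text{ for all }\beta\},
\]
with volumes $V_i$ and $V'_j$. Let $\Theta_i$ and $\Theta'_j$ be obtained by dilating fixed smooth, even, non-negative functions, so that they have integral $1$ and are supported in $B_i$ and $B'_j$. Set
\[
 \Phi_i=\Theta_0*\dots*\Theta_i,\qquad\Phi'_j=\Theta'_0*\dots*\Theta'_j.
\]
These functions have integral $1$ and are supported in $2B_i$ and $2B'_j$. After rescaling the boxes to unit size, $V_i\Phi_i$ and $V'_j\Phi'_j$ are bounded together with their derivatives. Put
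\begin{gather*}
 F_{i,j}(t,z,p,h)=\int g(z-P_x(t))\,\Phi_i(p-\nabla P_x(t))\,\Phi'_j(h-HP_x(t))\dd\nu(x),\\
 Q_{i,j}=V_iV'_j\int b(t)|F_{i,j}(t,z,p,h)|^2\dd t\dd z\dd p\dd h.
\end{gather*}
We shall suppress $t$ and $z$ from the notation. Expanding the square gives
\[
 Q_{i,j}=\iiint b\,A(\psi)\,W_i(\nabla\psi)\,W'_j(H\psi)\dd t\dd\nu(x)\dd\bar\nu(y),
\]
where $W_i=V_i\Phi_i*\Phi_i$ and $W'_j=V'_j\Phi'_j*\Phi'_j$. By \eqref{P2}, the integrand vanishes unless $|x-y|\lesssim\sigma_i$. Hence
\begin{equation}\label{trivial}
 Q_{i,j}\lesssim\sigma_i^\gamma.
\end{equation}
When the higher derivatives are localised finely enough, the scale of the gradient can be lowered at no cost.

\begin{lem}\label{lem:flat}
For $i\ge2$ we have $Q_{i,i-2}\lesssim Q_{i-1,i-2}+1$.
\end{lem}
\begin{proof}
Let $j=i-2$ and $w=V_i\Theta_i*\Theta_i$, so that $|w|\lesssim1$. Since $F_{i,j}$ is the convolution of $F_{i-1,j}$ with $\Theta_i$ in the variable $p$,
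\[
 V_i\int|F_{i,j}(p,h)|^2\dd p=\iint w(p-p')F_{i-1,j}(p,h)\overline{F_{i-1,j}(p',h)}\dd p\dd p'.
\]
By the Cauchy--Schwarz inequality, the region $p-p'\in5B_{i-1}$ contributes $O(Q_{i-1,j})$ to $Q_{i,j}$. The complementary region contributes the integral against $\nu\otimes\bar\nu$ of the kernel
\[
 \int b\,A(\psi)\,W(\nabla\psi)\,W'_j(H\psi)\dd t,\qquad W=(w\mathbf 1_{\R^d\setminus5B_{i-1}})*\Phi_{i-1}*\Phi_{i-1}.
\]
Put $s=\sigma_{i-1}$ and $\tau=\sigma_{i-2}\ge1$. The function $W$ vanishes on $B_{i-1}$ and satisfies $|\d^\beta W|\lesssim s^{-|\beta|}$. On the support of $\zeta=b\,W(\nabla\psi)W'_j(H\psi)$ we thus have $|\nabla\psi|\ge s$, and $|\d^\beta\psi|\le4\tau^{|\beta|}$ for $|\beta|\ge2$. The chain rule gives $|\d^\beta\zeta|\lesssim\tau^{|\beta|}$. By Lemma \ref{lem:ibp} the kernel is $O(K^{-N})$.
\end{proof}

\subsection{Removal of the large gradients}
In this section we use \eqref{P1} and \eqref{P2} to reduce matters to gradients of size about $M$.

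\begin{lem}\label{lem:far}
If $|x-y|\ge MK$, then $|G(x,y)|\lesssim K^{-N}$.
\end{lem}
\begin{proof}
Let $R=|x-y|$. Decompose $b$ by a smooth partition of unity adapted to boundedly overlapping balls $B$ of radius $1/M$, and let $B^*$ be the double of $B$. We need only consider balls containing a point at which $|\psi|\le1$.

We claim that $|\nabla\psi|\ge R/2$ on $B^*$. If this fails at $t_0\in B^*$, Taylor's formula at $t_0$ and \eqref{P1} give
\[
 |\psi(t_0)|\le1+CR/M+C\lambda/M^2<R/4,
\]
which contradicts \eqref{P2}.

Let $\ell$ be the affine Taylor approximation of $\nabla\psi$ at the centre of $B$. Then $|\nabla\psi-\ell|\lesssim\lambda/M^2=M$ on $B^*$, so $|\ell|\ge R/3$ there. Since $\ell(B^*)$ is convex, there is a unit vector $e$ with $e\cdot\ell\ge R/3$ on $B^*$. An affine function which is positive on $B^*$ has gradient at most $M$ times its value at any point of $B$. Consequently, on $B$,
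\[
 \d_e\psi\gtrsim e\cdot\ell\ge R/3,\qquad|\nabla\d_e\psi|\lesssim M\,e\cdot\ell+\lambda/M\lesssim M\d_e\psi .
\]
For $|\beta|\ge2$ we also have $|\d^\beta\d_e\psi|\lesssim M^3\lesssim M^{|\beta|}\d_e\psi$. Apply Lemma \ref{lem:ibp} with $Y=e/\d_e\psi$, $s=R$ and $\tau=M$, and sum over the balls.
\end{proof}

\begin{lem}\label{lem:quad}
For $s\ge\sigma_I/2$, the set of $t\in\supp b$ at which
\[
 |\psi_{xy}|\le1,\qquad|\nabla\psi_{xy}|\le4s,\qquad\max_{|\beta|=2}|\d^\beta\psi_{xy}|\ge(s/K)^2
\]
has measure $O\big(K^4s^{-1}(1+|x-y|)^{-1}\big)$.
\end{lem}
\begin{proof}
By polarisation, at each such point $|\d_e^2\psi(t)|\gtrsim(s/K)^2$ for some $e$ in a fixed finite set of unit vectors. Fix $e$ and choose orthonormal coordinates with $e=e_1$.

Consider a segment of length $CK^2/s$ centred at $t$ and parallel to $e_1$. Along it $\d_1^2\psi$ changes by $O(\lambda K^2/s)$. This is much smaller than $(s/K)^2$, because $s^3\gtrsim\lambda K^6$. Hence $\d_1\psi$ is strictly monotone on the segment and, if $C$ is large, vanishes at some point $t'$. Between $t$ and $t'$ we have $|\d_1\psi|\le4s$, so $t'$ belongs to
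\[
 Z=\{|t'|<2:\ \d_1\psi(t')=0,\ \d_1^2\psi(t')\ne0,\ |\psi(t')|\le C'K^2\}.
\]
A line parallel to $e_1$ meets $Z$ in at most $D$ points. It therefore suffices to show that the projection of $Z$ along $e_1$ has $(d-1)$-dimensional measure $O(K^2/(1+|x-y|))$.

This is trivial if $|x-y|\le2(1+C'K^2)$. Otherwise \eqref{P2} gives $|\nabla\psi|\ge|x-y|/2$ on $Z$. Then $Z$ is empty if $d=1$, and in general it is covered by the sets $Z_k$, $k\ge2$, on which $|\d_k\psi|\gtrsim|x-y|$. Fix all variables except $t_1$ and $t_k$. The resulting slice of $Z_k$ lies on a smooth curve with local coordinate $t_k$, along which $\mathrm d\psi/\mathrm dt_k=\d_k\psi$. The Jacobian of $(\psi,\d_1\psi)$ does not vanish on this slice, so by B\'ezout's theorem $\psi$ takes each value there at most $D^2$ times. The projection of the slice to the $t_k$-axis thus has length $O(K^2/|x-y|)$. Fubini's theorem concludes the proof.
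\end{proof}

\begin{prop}\label{prop:top}
We have $Q\lesssim Q_{I,J}+K^4\sigma_I^{\gamma-2}$.
\end{prop}
\begin{proof}
Let $F(p)=\int F_{I,J}(p,h)\dd h$. Then
\[
 Q=\int b(t)F(p)\overline{F(p')}\dd p\dd p'\dd z\dd t.
\]
By \eqref{P1}, $F_{I,J}(p,\cdot)$ is supported in $3B'_J$. The region $p-p'\in5B_I$ therefore contributes $O(Q_{I,J})$, by the Cauchy--Schwarz inequality. The complementary region contributes the integral against $\nu\otimes\bar\nu$ of
\[
 \widetilde G(x,y)=\int b\,A(\psi)\,W(\nabla\psi)\dd t,\qquad W=\mathbf 1_{\R^d\setminus5B_I}*\Phi_I*\Phi_I.
\]
Here $W=0$ on $B_I$ and $W=1$ outside $9B_I$. If $|x-y|\ge C\sigma_I$ with $C$ large, then \eqref{P2} shows that $\widetilde G=G$, which is $O(K^{-N})$ by Lemma \ref{lem:far}.

For the remaining pairs write $W=\sum_sW^s$, where $s=2^l\sigma_I$ with $l\ge-1$, the function $W^s$ is supported in $s\le|p|\le4s$, and $|\d^\beta W^s|\lesssim s^{-|\beta|}$. Put $\tau=s/K\ge M$. Split the term corresponding to $s$ by a smooth cutoff in $\tau^{-2}\nabla^2\psi$, equal to $1$ when all entries have modulus at most $1$.

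On the support of the cutoff, $|\d^\beta\psi|\lesssim\tau^{|\beta|}$ for all $|\beta|\ge2$; for $|\beta|\ge3$ this follows from \eqref{P1}. Lemma \ref{lem:ibp} bounds the sum of these parts by $O(K^{-N})$, since their supports have bounded overlap. The other parts are estimated by Lemma \ref{lem:quad}. Summing in $s$, we get
\[
 |\widetilde G(x,y)|\lesssim K^{-N}+K^4\sigma_I^{-1}(1+|x-y|)^{-1}.
\]
By \eqref{P3} and a dyadic decomposition, the integral of $(1+|x-y|)^{-1}$ over $|x-y|\le C\sigma_I$ with respect to $|\nu|\otimes|\nu|$ is $O(\sigma_I^{\gamma-1})$.
\end{proof}

\subsection{The broad-narrow decomposition}
Fix $i\ge2$ and $j\ge i-1$, and write $\sigma=\sigma_i$. We first isolate the points at which a pair interacts in codimension two.

\begin{defn}\label{def:E}
Let $E_{xy}$ be the set of $t\in\supp b$ such that $|\psi_{xy}(t)|\le1$ and such that, for some $\tau\in2^{\mathbf Z}$ with $\tau\ge\sigma K^{-4}$,
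\begin{enumerate}
\item[$(a)$] $|\d^\beta\psi_{xy}(t)|\le8\sigma\tau^{|\beta|-1}$ for every $\beta$ with $|\beta|\ge1$, and
\item[$(b)$] $|\nabla\psi_{xy}(t)\wedge\nabla\d^\beta\psi_{xy}(t)|\ge K^{-7}\sigma^2\tau^{|\beta|}$ for some $\beta$ with $|\beta|\ge1$.
\end{enumerate}
\end{defn}

For fixed $\tau$ and $\beta$, Lemma \ref{lem:bezout} applied to $\psi$ and $\d^\beta\psi$ bounds the measure of the corresponding set by $O(K^7/(\sigma\tau))$. Summing gives $|E_{xy}|\lesssim K^{11}\sigma^{-2}$. By \eqref{P2}, $E_{xy}$ is empty unless $|x-y|\lesssim\sigma$. Thus
\begin{equation}\label{Ebound}
 \iint|E_{xy}|\dd|\nu|(x)\dd|\nu|(y)\lesssim K^{11}\sigma^{\gamma-2}.
\end{equation}

Now fix $t\in\supp b$ and $z,p,h$, and let
\[
 S=\{x\in X:\ g(z-P_x(t))\ne0,\ \ \nabla P_x(t)\in p+4B_i,\ \ HP_x(t)\in h+4B'_j\}.
\]
Let $\nu_S$ be the restriction to $S$ of the measure $|g(z-P_x(t))|\dd|\nu|(x)$. Call a pair $x,y\in S$ \emph{exceptional} if $t\in E_{xy}$, and \emph{flat} if $H\psi_{xy}(t)\in B'_{i-2}$. Both relations are symmetric. Put
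\[
 \mathcal E=\mathcal E(t,z,p,h)=(\nu_S\otimes\nu_S)\{(x,y):(x,y)\text{ is exceptional}\}.
\]
For $x,y\in S$ we have $|\psi_{xy}(t)|\le1$ and $\nabla\psi_{xy}(t)\in8B_i$.

\begin{lem}\label{lem:triple}
Let $x_1,x_2,x_3\in S$ satisfy $|\nabla\psi_{x_1x_2}(t)\wedge\nabla\psi_{x_1x_3}(t)|\ge\sigma^2K^{-2}$. If none of the three pairs is exceptional, then all three are flat.
\end{lem}
\begin{proof}
Let $\psi_1=\psi_{x_2x_3}$, $\psi_2=\psi_{x_3x_1}$ and $\psi_3=\psi_{x_1x_2}$, so that $\psi_1+\psi_2+\psi_3=0$. All derivatives are evaluated at $t$. Suppose that some pair is not flat. Since $(\sigma K^{-2})^l\ge\sigma(\sigma K^{-4})^{l-1}$ for $l\ge2$, we then have
\[
 \tau_0:=\max_k\max_{|\beta|\ge2}\big(\sigma^{-1}|\d^\beta\psi_k|\big)^{\frac1{|\beta|-1}}>\sigma K^{-4}.
\]
Choose $\tau\in2^{\mathbf Z}\cap[\tau_0,2\tau_0)$. Condition $(a)$ of Definition \ref{def:E} holds for all three pairs. Let $l\ge2$ be an order at which the maximum is attained. The symmetric $l$-linear forms
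\[
 \mathsf T_k=\sigma^{-1}\tau^{1-l}\nabla^l\psi_k
\]
add up to zero and satisfy $\max_k|\mathsf T_k|\gtrsim1$.

The vectors $v_k=\nabla\psi_k/\sigma$ are bounded and add up to zero, and any two of them span an area of at least $K^{-2}$. Hence $|v_k|\gtrsim K^{-2}$, and the angle between any two of the lines $\R v_k$ is $\gtrsim K^{-2}$.

As no pair is exceptional, condition $(b)$ fails whenever $|\beta|=l-1$. Dividing by $|v_k|$, we find that $|\mathsf T_k(e,\cdot,\dots,\cdot)|\lesssim K^{-5}$ for every unit vector $e\perp v_k$. By symmetry,
\[
 \mathsf T_k=c_k\,\hat v_k^{\otimes l}+O(K^{-5}),\qquad\hat v_k=v_k/|v_k|,
\]
for some numbers $c_k$. Choose unit vectors $e_2\perp v_2$ and $e_3\perp v_3$ in the plane spanned by the $v_k$. Evaluating $\sum_k\mathsf T_k=0$ on $(e_2,e_3,\hat v_1,\dots,\hat v_1)$ yields
\[
 c_1(\hat v_1\cdot e_2)(\hat v_1\cdot e_3)=O(K^{-5}),
\]
so $c_1=O(K^{-1})$. The same holds for $c_2$ and $c_3$. Thus $\max_k|\mathsf T_k|\lesssim K^{-1}$, a contradiction for large $K$.
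\end{proof}

\begin{lem}\label{lem:dichotomy}
There is a Borel partition $S=S_0\cup S_1$ with $\nu_S(S_1)\lesssim K^d\mathcal E^{1/2}$, for which one of the following holds:
\begin{enumerate}
\item[$(a)$] the points $\nabla P_x(t)$, $x\in S_0$, lie within distance $O(\sigma/K)$ of a line;
\item[$(b)$] the points $HP_x(t)$, $x\in S_0$, lie in a translate of $2B'_{i-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
Partition $p+4B_i$ into $O(K^d)$ cubes of side comparable to $\sigma/K$, and partition $S$ according to the cube containing $\nabla P_x(t)$. Call a cube heavy if its part of $S$ has $\nu_S$-measure greater than $10\,\mathcal E^{1/2}$. Let $C_0$ be a large constant. If the centres of all heavy cubes lie within $C_0\sigma/K$ of one line, let $S_1$ be the union of the parts which are not heavy. Then $(a)$ holds.

Otherwise, choose two heavy cubes whose centres are at the largest possible distance $\rho$. A third heavy cube has its centre at a distance $\rho'$ from the line through these centres, where $C_0\sigma/K<\rho'\le\rho$. Any points $p_1,p_2,p_3$ of these three cubes satisfy
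\[
 |(p_2-p_1)\wedge(p_3-p_1)|\ge\rho\rho'-O(\rho\sigma/K)\ge3\sigma^2K^{-2}.
\]
Choose $x_1,x_2,x_3$ independently in the three corresponding parts of $S$, according to the normalised restrictions of $\nu_S$. Let $S_1$ be the set of $y\in S$ which form an exceptional pair with some $x_k$. The probability that two of the $x_k$ form an exceptional pair is at most $3/100$. The expectation of $\nu_S(S_1)$ is at most $\frac3{10}\mathcal E^{1/2}$. We can therefore fix a choice for which no two of the $x_k$ form an exceptional pair and $\nu_S(S_1)\le\mathcal E^{1/2}$. By Lemma \ref{lem:triple}, the pairs among $x_1,x_2,x_3$ are flat.

Let $y\in S_0=S\setminus S_1$, and put $p_k=\nabla P_{x_k}(t)$ and $w_k=p_k-\nabla P_y(t)$. Then
\[
 (p_2-p_1)\wedge(p_3-p_1)=w_1\wedge w_2+w_2\wedge w_3+w_3\wedge w_1.
\]
Hence Lemma \ref{lem:triple} applies to $y$ and two of the $x_k$, and $y$ forms a flat pair with one of them. It follows that $HP_y(t)\in HP_{x_1}(t)+2B'_{i-2}$, which is $(b)$.
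\end{proof}

\begin{prop}\label{prop:step}
For $i\ge2$ and $j\ge i-2$,
\[
 Q_{i,j}\lesssim KQ_{i-1,j}+Q_{i,i-2}+K^{2d+11}\sigma_i^{\gamma-2}.
\]
\end{prop}
\begin{proof}
We may assume $j\ge i-1$. We claim that for all $t\in\supp b$ and all $z,p,h$,
\begin{multline}\label{pointwise}
 |F_{i,j}(p,h)|^2\lesssim\frac{KV_{i-1}}{V_i^2}\int_{p+B_i}|F_{i-1,j}(p',h)|^2\dd p'\\
 +\frac{V'_{i-2}}{(V'_j)^2}\int_{h+2B'_j}|F_{i,i-2}(p,h')|^2\dd h'+\frac{K^{2d}\mathcal E}{(V_iV'_j)^2}.
\end{multline}
Take the partition of Lemma \ref{lem:dichotomy}. Superscripts $0$ and $1$ will indicate that $\nu$ is replaced by its restriction to $S_0$ or $S_1$. Only points of $S$ contribute to the values of $F_{i,j}$, $F_{i-1,j}$ and $F_{i,i-2}$ which occur in \eqref{pointwise}. Each of these values is therefore of the form $F^0+F^1$. The three quantities
\[
 |F^1_{i,j}(p,h)|,\qquad\frac1{V_i}\int|F^1_{i-1,j}(p',h)|\dd p',\qquad\frac1{V'_j}\int|F^1_{i,i-2}(p,h')|\dd h'
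\]
are all $O\big(\nu_S(S_1)/(V_iV'_j)\big)$.

In case $(a)$, the restriction of $F^0_{i-1,j}(\cdot,h)$ to $p+B_i$ is supported in a set $Z\subset p+B_i$ of measure $O(\sigma(\sigma/K)^{d-1})=O(KV_{i-1})$. Since $F^0_{i,j}=\Theta_i*F^0_{i-1,j}$, we obtain
\[
 |F_{i,j}(p,h)|\lesssim\frac1{V_i}\int_Z|F_{i-1,j}(p',h)|\dd p'+\frac{\nu_S(S_1)}{V_iV'_j}.
\]

In case $(b)$, $F^0_{i,j}$ is the convolution of $F^0_{i,i-2}$ in the variable $h$ with $\Theta'_{i-1}*\dots*\Theta'_j$. This kernel is $O(1/V'_j)$ and is supported in $2B'_j$. The restriction of $F^0_{i,i-2}(p,\cdot)$ to $h+2B'_j$ is supported in a set $Z'\subset h+2B'_j$ of measure $O(V'_{i-2})$. Hence
\[
 |F_{i,j}(p,h)|\lesssim\frac1{V'_j}\int_{Z'}|F_{i,i-2}(p,h')|\dd h'+\frac{\nu_S(S_1)}{V_iV'_j}.
\]
In either case the Cauchy--Schwarz inequality gives \eqref{pointwise}.

The partition no longer appears in \eqref{pointwise}, so no measurable selection is needed. Multiply by $V_iV'_jb(t)$ and integrate in $t,z,p,h$. The first two terms give $KQ_{i-1,j}$ and $Q_{i,i-2}$, up to constants. For fixed $x$ and $t$, the set of $(z,p,h)$ for which $x\in S$ has measure $O(V_iV'_j)$. The third term therefore gives $O(K^{2d})$ times the left side of \eqref{Ebound}.
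\end{proof}

\subsection{The induction on scales}
For $1\le i\le I$, let $\Gamma_i$ be the maximum of $Q_{i,j}$ over $\max(i-2,0)\le j\le J$. By \eqref{trivial}, $\Gamma_1\lesssim K^2\sigma_1^{\gamma-2}$. Proposition \ref{prop:step} and Lemma \ref{lem:flat} give
\[
 \Gamma_i\lesssim K\Gamma_{i-1}+K^{2d+11}\sigma_i^{\gamma-2},\qquad2\le i\le I.
\]
Since $\gamma\ge3$, we have $K\sigma_{i-1}^{\gamma-2}\le\sigma_i^{\gamma-2}$. The number of steps depends only on $L$, so $\Gamma_I\lesssim K^{2d+11}\sigma_I^{\gamma-2}$. Proposition \ref{prop:top} yields the same bound for $Q$, and Theorem \ref{thm:poly} is proved. \qed

\section{Local and global boundedness of rough Fourier integral operators}
\subsection{Estimates with respect to Frostman measures}
\begin{thm}\label{thm:trace}
Let $3\le\alpha\le n$ and $2\le q\le2\alpha/3$. Let $X\subset\R^n$ be a bounded Borel set, and let $\mu$ be a Borel measure on $X$ with $\mu(B(x,r))\le r^\alpha$ for all balls. Let $U\subset\Sph$ be open and $\zeta\in C_0^\infty(U)$. Suppose that $a\in L^\infty S^m_1$, that $\phi\in L^\infty\Phi^2$, and that \eqref{nondeg} holds for $x,y\in X$ and $\theta\in U$. Then for every $\eps>0$,
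\begin{equation}\label{dyadic}
 \|T_\lambda\zeta(D/|D|)u\|_{L^q(\mu)}\lesssim\lambda^{m+\frac n2-\frac13-\frac{2\alpha}{3q}+\eps}\|u\|_{L^2}.
\end{equation}
The constant depends on $X,\mu,a,\phi$ only through a bound for the diameter of $X$, the constant in \eqref{nondeg}, and finitely many seminorms. In particular, if $U=\Sph$, then $T$ is bounded from $L^2$ to $L^q(\mu)$ for $m<-\frac n2+\frac13+\frac{2\alpha}{3q}$.
\end{thm}
\begin{proof}
We may assume that $\lambda$ is large. Put $\gamma=2\alpha/q\ge3$, $d=n-1$ and
\[
 a_\lambda(x,\xi)=\lambda^{-m}a(x,\lambda\xi)\chi_1(\xi)\zeta(\xi/|\xi|).
\]
All $\xi$-derivatives of $a_\lambda$ are uniformly bounded. By duality and Plancherel's theorem, it suffices to prove that for $\|f\|_{L^{q'}(\mu)}=1$,
\begin{equation}\label{dual}
 \int\Big|\int e^{i\lambda\phi(x,\xi)}a_\lambda(x,\xi)f(x)\dd\mu(x)\Big|^2\dd\xi\lesssim\lambda^{-\gamma+\frac{\gamma-2}3+2\eps}.
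\end{equation}
The kernel $\mathbf 1_{\{|x-y|\le r\}}$ defines an operator of norm at most $1$ from $L^1(\mu)$ to $L^\infty(\mu)$, and of norm $O(r^\alpha)$ on $L^2(\mu)$. Interpolation gives
\begin{equation}\label{energy}
 \iint_{|x-y|\le r}|f(x)||f(y)|\dd\mu(x)\dd\mu(y)\lesssim r^\gamma,\qquad r>0.
\end{equation}

We now make the standard reduction to polynomials. Let $\eta=\lambda^{-\eps/\gamma}$ and fix an integer $D\ge\max(3,\gamma/\eps)$. The $\xi$-support of $a_\lambda$ is covered by $O(\eta^{-d})$ sectors which, after rotations, have the form
\[
 \xi=r(\eta t,1),\qquad\tfrac14\le r\le4,\quad|t|\le1.
\]
We may assume that the directions with $|t|\le2$ belong to $U$. The Jacobian is $r^d\eta^d$. It therefore suffices to bound the integral over one sector, taken with respect to $\mathrm dr\,\mathrm dt$, by the right side of \eqref{dual}.

Let $u_x(t)=\lambda\phi(x,(\eta t,1))$, and let $P_x$ be its Taylor polynomial of degree $D$ at $0$. We have $|\d^\beta u_x|\lesssim\lambda\eta^{|\beta|}$ for $|\beta|\ge2$. Hence \eqref{P1} holds, and $u_x-P_x$ is $O(\lambda\eta^{D+1})=O(\eta)$ on bounded sets, together with all its derivatives. Euler's identity expresses $\d_{\xi_n}\phi$ in terms of $\phi$ and its other first derivatives. Thus \eqref{nondeg} gives
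\[
 c'\lambda\eta|x-y|\le|u_x-u_y|+|\nabla(u_x-u_y)|\le1+|\psi_{xy}|+|\nabla\psi_{xy}|
\]
for $|t|\le2$ and some $c'>0$. After $X$ is dilated by the factor $c'\lambda\eta$, its diameter is at most $\lambda$ and \eqref{P2} holds.

The function $a_\lambda(x,r(\eta t,1))e^{ir(u_x(t)-P_x(t))}$ has uniformly bounded derivatives in $(r,t)$. Multiply it by a fixed cutoff equal to $1$ on the region of integration, and expand it in a Fourier series on a fixed cube. The coefficients satisfy $|c_l(x)|\lesssim\langle l\rangle^{-n-1}$, $l\in\mathbf Z^n$. By \eqref{energy}, a fixed multiple of the measure
\[
 (\lambda\eta)^{\gamma/2}\langle l\rangle^{n+1}c_lf\dd\mu
\]
satisfies \eqref{P3} on the dilated set. Theorem \ref{thm:poly} and Minkowski's inequality bound the integral over the sector by a constant times $(\lambda\eta)^{-\gamma}\lambda^{\frac{\gamma-2}3+\eps}$. This proves \eqref{dual}.

For the last assertion take $\zeta=1$ and sum over dyadic $\lambda$. The low frequency part maps $L^2$ to $L^\infty$, and $\mu$ is finite.
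\end{proof}

\subsection{The rough corank and non-degeneracy conditions}
The slicing argument in the next proof is the one used in \cite{DS}.

\begin{thm}\label{thm:corank}
Let $0\le k\le n-3$, let $a\in L^\infty S^m_1$, and let $\phi\in L^\infty\Phi^2$ satisfy the rough corank condition with corank $k$. If $m<-\frac{n+2k-2}6$, then $T$ is bounded from $L^2$ to $L^2_{\rm loc}$.
\end{thm}
\begin{proof}
We may restrict $x$ to a compact subset of $\Omega$. Partition this set into finitely many small Borel sets $X_0$, and take a smooth partition of unity on $\Sph$ subordinate to small caps $U$. By uniform continuity we can arrange that $\operatorname{diam}X_0\le c_2/(4c_1)$, and that $\|\pi_{V_{x,\theta}}-\pi_V\|\le\frac14$ on $X_0\times U$ for some fixed subspace $V$ of dimension $n-k$.

If $x,y\in X_0$ and $x-y\in V$, then \eqref{corank} implies \eqref{nondeg} on $U$, with $c=c_2/2$. Apply \eqref{dyadic} with $q=2$ and $\alpha=n-k$ to each slice $X_0\cap(x''+V)$, $x''\in V^\perp$, equipped with a fixed multiple of Lebesgue measure. The constants are independent of $x''$. Integrating in $x''$ bounds the $L^2(X_0)$ norm of $T_\lambda u$ by
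\[
 C\lambda^{m+\frac n2-\frac{n-k+1}3+\eps}\|u\|_{L^2}=C\lambda^{m+\frac{n+2k-2}6+\eps}\|u\|_{L^2}.
\]
It remains to sum over $\lambda$.
\end{proof}

\begin{thm}\label{thm:global}
Let $n\ge3$, let $a\in L^\infty S^m_1$, and let $\phi\in L^\infty\Phi^2$ satisfy the rough non-degeneracy condition. Then for every $\eps>0$,
\begin{equation}\label{globaldyadic}
 \|T_\lambda\|_{L^2\to L^2}\lesssim\lambda^{m+\frac{n-2}6+\eps},
\end{equation}
and $T$ is bounded on $L^2(\R^n)$ if $m<-\frac{n-2}6$.
\end{thm}
\begin{proof}
Write $f=\sum_lf_l$, where the $f_l$ are the restrictions of $f$ to the cubes of the unit lattice. Theorem \ref{thm:trace}, with $\alpha=n$ and $q=2$, gives $\|T_\lambda^*f_l\|_{L^2}\lesssim\lambda^{m+\frac{n-2}6+\eps}\|f_l\|_{L^2}$ uniformly in $l$. This controls the terms $\langle T_\lambda^*f_l,T_\lambda^*f_{l'}\rangle$ coming from equal or adjacent cubes.

For the other terms $|x-y|\ge1$. On $|\xi|\sim1$, the gradient of $\phi(x,\xi)-\phi(y,\xi)$ is at least $c|x-y|$ and its higher derivatives are bounded. Integration by parts shows that the kernel of $T_\lambda T_\lambda^*$ is $O(\lambda^{2m+n}(\lambda|x-y|)^{-N})$ there, for every $N$. Schur's test completes the proof of \eqref{globaldyadic}. The low frequency part is covered by Theorem \ref{thm:quoted}.
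\end{proof}

\begin{rem}
Condition \eqref{P3} with $\gamma=2$ implies the same condition with $\gamma=3$. For $k=n-2$ the same proofs therefore give a loss of at most $\frac k2+\frac16$. We do not know whether the additional $\frac16$ is needed.
\end{rem}

\section{Counterexamples and sharpness}
\subsection{A family of fold caustics}
In this chapter $n\ge3$. For $0<\delta\le1$ and $\omega\in\Sph$ let
\[
 \phi_{\delta,\omega}(\xi)=\delta\langle\omega,\xi\rangle+\langle\omega,\xi\rangle^3|\xi|^{-2}.
\]
These functions form a bounded family of smooth homogeneous phases.

\begin{lem}\label{lem:example}
For all $\omega,\omega',\theta\in\Sph$ we have $|\nabla\phi_{\delta,\omega}(\theta)|\le3$ and
\[
 |\nabla\phi_{\delta,\omega}(\theta)-\nabla\phi_{\delta,\omega'}(\theta)|\ge c_0\delta|\omega-\omega'|,
\]
where $c_0>0$ is an absolute constant.
\end{lem}
\begin{proof}
Write $\omega=s\theta+v$ with $v\perp\theta$, and put $\kappa=\delta+3s^2$. Primes denote the same quantities for $\omega'$. We compute
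\[
 \nabla\phi_{\delta,\omega}(\theta)=\delta\omega+s^3\theta+3s^2v=(\delta s+s^3)\theta+\kappa v.
\]
Since $|s^3\theta+3s^2v|^2=9s^4-8s^6\le2$, the first assertion follows.

Let $\Delta$ be the modulus of the difference of the two gradients. Considering the two components separately gives
\[
 |s-s'|\big(\delta+\tfrac12s^2+\tfrac12s'^2\big)\le\Delta,\qquad|\kappa v-\kappa'v'|\le\Delta .
\]
In particular $\delta|s-s'|\le\Delta$, and it remains to estimate $v-v'$. We may assume $|s|\ge|s'|$.

If $|s|\ge\frac12$, then $|s-s'|\le8\Delta$, and $\frac34|v-v'|\le\kappa|v-v'|\le\Delta+|\kappa-\kappa'|\le49\Delta$.

If $|s|<\frac12$, then $\big||v|-|v'|\big|\le|s-s'|\le\Delta/\delta$. Put $\rho=2(|v||v'|-\langle v,v'\rangle)\ge0$. Then
\[
 |\kappa v-\kappa'v'|^2=(\kappa|v|-\kappa'|v'|)^2+\kappa\kappa'\rho,\qquad|v-v'|^2=(|v|-|v'|)^2+\rho.
\]
The first identity gives $\delta^2\rho\le\Delta^2$, and the second gives $\delta^2|v-v'|^2\le2\Delta^2$.
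\end{proof}

\begin{lem}\label{lem:airy}
Let $h\in C_0^\infty(1,2)$ be non-negative and not identically zero, and let $\delta=\lambda^{-2/3}$. For large $\lambda$ and all $\omega\in\Sph$,
\[
 \Big|\int_{\R^n}e^{i\lambda\phi_{\delta,\omega}(\xi)}h(|\xi|)\dd\xi\Big|\gtrsim\lambda^{-1/3}.
\]
\end{lem}
\begin{proof}
In polar coordinates, with $\langle\omega,\xi\rangle=\lambda^{-1/3}v|\xi|$, the integral equals a positive constant times
\[
 \lambda^{-1/3}\int h(r)r^{n-1}\int_{|v|\le\lambda^{1/3}}e^{ir(v+v^3)}\big(1-\lambda^{-2/3}v^2\big)^{\frac{n-3}2}\dd v\dd r.
\]
The last factor is bounded by $1$ and is monotone on each half-line. One integration by parts shows that the region $|v|\ge R$ contributes $O(R^{-2})$ to the inner integral, uniformly in $\lambda$. The inner integral therefore converges, uniformly for $1\le r\le2$, to
\[
 \int_\R e^{ir(v+v^3)}\dd v=2\pi(3r)^{-1/3}\operatorname{Ai}\big(r(3r)^{-1/3}\big).
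\]
The Airy function is positive on $[0,\infty)$, and the lemma follows.
\end{proof}

\subsection{Unbounded operators above the critical order}
\begin{thm}\label{thm:sharp}
In each of the following cases there are $a\in L^\infty S^m_1$ and $\phi\in L^\infty\Phi^2$ with the stated properties.
\begin{enumerate}
\item[$(a)$] If $3\le\alpha\le n-1$, $2\le q\le2\alpha/3$ and $m>-\frac n2+\frac13+\frac{2\alpha}{3q}$, then the hypotheses of Theorem \ref{thm:trace} hold with $U=\Sph$ for some $X$ and $\mu$, but $T$ is not bounded from $L^2$ to $L^q(\mu)$.
\item[$(b)$] If $1\le k\le n-3$ and $m>-\frac{n+2k-2}6$, then $\phi$ satisfies the rough corank condition with corank $k$, but $T$ is not bounded from $L^2_{\rm comp}$ to $L^2_{\rm loc}$.
\item[$(c)$] If $m>-\frac{n-3}6$, then $\phi$ satisfies the rough non-degeneracy condition, but $T$ is not bounded from $L^2_{\rm comp}$ to $L^2_{\rm loc}$.
\end{enumerate}
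\end{thm}
\begin{proof}
For $j\ge1$ put
\[
 \lambda_j=2^{j^2},\quad\delta_j=\lambda_j^{-2/3},\quad\eps_j=2^{-j},\quad\Lambda_j=\lambda_j/\eps_j,\quad r_j=\eps_j\delta_j,\quad z_j=20\eps_je_1.
\]
Note that $\eps_j=\lambda_j^{-o(1)}$. In each case we choose sets $X_j\subset B(z_j,2\eps_j)$ and maps $\omega_j:X_j\to\Sph$, and start from the definitions
\begin{equation}\label{examplephase}
 \phi(x,\xi)=\langle z_j,\xi\rangle+\eps_j\phi_{\delta_j,\omega_j(x)}(\xi),\qquad a(x,\xi)=\langle\xi\rangle^m,\qquad x\in X_j.
\end{equation}
Outside $X=\bigcup_jX_j$ we set $a=0$ and $\phi(x,\xi)=\langle x+100x/|x|,\xi\rangle$, with $x/|x|$ read as $e_1$ at the origin.

The map $x\mapsto x+100x/|x|$ does not decrease distances, and its value at $x$ has modulus $|x|+100$. For $x\in X_j$, the vector $\nabla_\xi\phi(x,\xi)$ lies within $3\eps_j$ of $z_j$. It follows that \eqref{nondeg} holds whenever $x$ and $y$ are not in the same set $X_j$. Within $X_j$ it follows from Lemma \ref{lem:example}, provided $r_j|\omega_j(x)-\omega_j(y)|\ge|x-y|$.

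Define $u_j$ by $\widehat{u_j}(\xi)=e^{-i\langle z_j,\xi\rangle}\langle\xi\rangle^{-m}h(|\xi|/\Lambda_j)$, with $h$ as in Lemma \ref{lem:airy}. Then $\|u_j\|_{L^2}\sim\Lambda_j^{n/2-m}$, and that lemma gives, for large $j$,
\begin{equation}\label{lower}
 |Tu_j(x)|\gtrsim\Lambda_j^n\lambda_j^{-1/3}=\lambda_j^{m+\frac n2-\frac13+o(1)}\|u_j\|_{L^2},\qquad x\in X_j.
\end{equation}
If $\chi\in C_0^\infty$ equals $1$ on $B(0,11)$, then $(1-\chi)u_j$ tends to zero in the Schwartz space faster than any power of $\lambda_j$. Hence \eqref{lower} also holds for $\chi u_j$, and these functions are supported in a fixed compact set.

$(a)$ Let $X_j=z_j+r_j\Sph$ and $\omega_j(x)=(x-z_j)/r_j$. Let $\mu$ be the sum over $j$ of the uniform measures on $X_j$ of mass $c\,r_j^\alpha$. Since $\alpha\le n-1$, the $j$-th measure gives mass $O(c\min(r,r_j)^\alpha)$ to a ball of radius $r$. Such a ball meets $O(1)$ of the sets $X_j$ with $\eps_j\ge r$, and the sets with $\eps_j<r$ have total mass $O(c\,r^\alpha)$. So $\mu(B(x,r))\le r^\alpha$ if $c$ is small. By \eqref{lower},
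\[
 \|Tu_j\|_{L^q(\mu)}/\|u_j\|_{L^2}\ge\lambda_j^{m+\frac n2-\frac13-\frac{2\alpha}{3q}+o(1)}\longrightarrow\infty .
\]

$(b)$ Write $x=(x',x'')\in\R^{n-k}\times\R^k$. Carry out the construction in the variable $x'$, regarding $\R^{n-k}$ as a subspace of $\R^n$, and let $a$ and $\phi$ be independent of $x''$. Let $X_j$ be the ball of radius $r_j/2$ about $z_j$ in $\R^{n-k}$. With $v=(x'-z_j)/r_j$, put
\[
 \omega_j(x')=v+\sqrt{1-|v|^2}\,e_n.
\]
This is a unit vector because $k\ge1$, and $r_j|\omega_j(x')-\omega_j(y')|\ge|x'-y'|$. Thus \eqref{corank} holds with $\Omega=\R^n$ and $V_{x,\theta}=\R^{n-k}\times\{0\}$. Integrating \eqref{lower} over $X_j\times\{|x''|\le1\}$ shows that the $L^2$ norm of $T(\chi u_j)$ on this set is at least
\[
 \lambda_j^{m+\frac n2-\frac13-\frac{n-k}3+o(1)}\|u_j\|_{L^2}=\lambda_j^{m+\frac{n+2k-2}6+o(1)}\|u_j\|_{L^2}.
\]

$(c)$ Let $\{\omega_{j,l}\}_l$ be a maximal $\lambda_j^{-1/3}$-separated subset of $\Sph$. The points $x_{j,l}=z_j+r_j\omega_{j,l}$ are $\Lambda_j^{-1}$-separated. Let $X_j$ be the union of the balls $B(x_{j,l},c/\Lambda_j)$, with $c$ small, and put $\omega_j=\omega_{j,l}$ on the $l$-th ball. On that ball we modify \eqref{examplephase}: we add $\langle x-x_{j,l},\xi\rangle$ to the phase, and we multiply the amplitude by $e^{-i\langle x-x_{j,l},\xi\rangle}\chi(\xi/\Lambda_j)$.

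The new amplitude still belongs to $L^\infty S^m_1$, and \eqref{lower} is unchanged. Within one ball, \eqref{nondeg} is now obvious. For the other pairs it follows as before, since the gradients have been moved by at most $c/\Lambda_j$. Finally $|X_j|\sim\Lambda_j^{-n}\lambda_j^{(n-1)/3}$, so
\[
 \|T(\chi u_j)\|_{L^2(X_j)}/\|u_j\|_{L^2}\ge\lambda_j^{m+\frac{n-3}6+o(1)}\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{Applications to $L^p$ estimates and maximal operators}
\subsection{Global $L^p$ boundedness}
\begin{cor}
Under the hypotheses of Theorem \ref{thm:global}, $T$ is bounded on $L^p(\R^n)$, $1\le p\le\infty$, provided
\[
 m<-(n-1)\Big|\frac1p-\frac12\Big|-\frac{n-2}3\min\Big(\frac1p,\frac1{p'}\Big).
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:quoted} to the amplitude $\langle\xi\rangle^{-m-\frac{n-1}2-\eps}a$, and compose with the multiplier $\langle D\rangle^{m+\frac{n-1}2+\eps}\chi_1(D/\lambda)$. This shows that $T_\lambda$ has norm $O(\lambda^{m+\frac{n-1}2+\eps})$ on $L^1$ and on $L^\infty$. Interpolate with \eqref{globaldyadic} and sum over $\lambda$.
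\end{proof}

\subsection{Maximal operators with no regularity in the centre}
\begin{cor}
Let $n\ge3$. For $1\le t\le2$ let $T^t$ be the operator \eqref{FIO} with amplitude $a_t$ and phase $\phi_t$, both $C^1$ in $t$. Assume, uniformly in $t$, that $a_t$ and $\d_ta_t$ belong to $L^\infty S^m_1$, that $\phi_t\in L^\infty\Phi^2$ satisfies the rough non-degeneracy condition, and that $|\d_\xi^\beta\d_t\phi_t|\lesssim|\xi|^{1-|\beta|}$ for all $\beta$. If $m<-\frac{n+1}6$, then $u\mapsto\sup_t|T^tu|$ is bounded from $L^2$ to $L^2_{\rm loc}$.
\end{cor}
\begin{proof}
The low frequency part maps $L^2$ to $L^\infty$ uniformly in $t$. For the dyadic pieces use
\[
 \sup_t|T^t_\lambda u|^2\le\int_1^2\big(|T^t_\lambda u|^2+2|T^t_\lambda u|\,|\d_tT^t_\lambda u|\big)\dd t.
\]
The operator $\d_tT^t_\lambda$ has the same phase and an amplitude of order $m+1$. By \eqref{globaldyadic}, the maximal function of $T^t_\lambda u$ has $L^2$ norm $O(\lambda^{m+\frac12+\frac{n-2}6+\eps}\|u\|_{L^2})$. These bounds are summable.
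\end{proof}

Averages over hypersurfaces with non-vanishing Gaussian curvature have order $-\frac{n-1}2$, which is smaller than $-\frac{n+1}6$ for all $n\ge3$. The corollary is thus a local $L^2$ version of Stein's spherical maximal theorem \cite{St} for families depending only measurably on the centre. The exponent $\frac{n-1}4$ would give this only for $n\ge4$.

\end{document}
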